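\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cstar}{C^{\ast}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\To}{\longrightarrow}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Inf}{Inf}
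\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}

\title[Matricial stability of subhomogeneous algebras]{Matricial stability of real and complex subhomogeneous $\cstar$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the lifting problem for approximate finite-dimensional representations of separable subhomogeneous $\cstar$-algebras, real or complex, of topological dimension at most two. The only obstructions are indices in $K_{-2}$. A complex algebra of this kind is matricially stable if and only if its infinitesimal $K_0$-classes are torsion. In particular, the sufficient condition of Eilers--Loring--Pedersen for noncommutative CW complexes is necessary. We then determine all the matricially stable countable groups of type I, and show that the seventeen wallpaper groups are stable with respect to orthogonal matrices.
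\end{abstract}

\maketitle

\section*{Introduction}

Matrices that nearly satisfy a system of relations may or may not be close in operator norm, uniformly in their size, to matrices that satisfy it exactly. Voiculescu~\cite{Voi} turned this question into a lifting problem: for which $\cstar$-algebras $A$ does every homomorphism
\[
A\To \prod_n M_{k_n}(\CC)\Big/\bigoplus_n M_{k_n}(\CC)
\]
lift to the product? Such algebras are called \emph{matricially stable}, or matricially semiprojective. The algebra $C(X)$ is matricially stable when $X$ is a disc, by Lin's theorem~\cite{Lin}. It is not when $X$ is a $2$-torus, a $2$-sphere or a $3$-cube~\cite{Voi,Dav}.

The main general result on the noncommutative side is due to Eilers, Loring and Pedersen~\cite[8.2.2]{ELP1}: a two-dimensional noncommutative CW complex is matricially stable if the infinitesimals of its $K_0$-group are torsion. Lifting theorems under $K$-theoretic hypotheses were obtained for commutative algebras of dimension two in~\cite{GL,Lor,ELP2}. Enders and Shulman~\cite{ES} later showed that the Eilers--Loring--Pedersen condition is necessary in the commutative case: if $\dim X\le2$, then $C(X)$ is matricially stable exactly when $\check H^2(X,\QQ)=0$. As far as we know, the converse has remained open for noncommutative complexes, and no criterion was available for subhomogeneous algebras without a cell structure. By contrast, the semiprojective subhomogeneous algebras are known~\cite{End}.

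For discrete groups, Eilers, Shulman and S\o rensen~\cite{ESS} settled the crystallographic case. Dimension at least three is excluded, and a case by case analysis shows that twelve of the seventeen wallpaper groups are matricially stable. Dadarlat~\cite{Dad} found that even-degree rational cohomology obstructs stability for a large class of groups, and Willett~\cite{Wil} proved converses up to the addition of a representation for many torsion-free groups. These results do not decide the question for all virtually abelian groups, which by Thoma's theorem~\cite{Tho} are the discrete groups of type I. Over the real numbers less is known. Loring and S\o rensen treated the disc, the sphere and the torus~\cite{LS1,LS2,LS3}, and Herrera~\cite{Her} proved Lin's theorem with reflection, rotational and dihedral symmetries.

Here we treat real and complex algebras together. For a real $\cstar$-algebra $A$, let $\Inf(A)\subset K_{-2}(A)$ consist of the classes killed by every homomorphism into a finite-dimensional algebra. Let $A$ be separable and subhomogeneous with $\dim A\le 2$. We prove that an approximate representation of $A$ lifts if and only if its indices vanish on
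\[
\Inf(A),\qquad \Inf(A\otimes\CC),\qquad \Inf(A\otimes\HH)
\]
(Theorem~\ref{thm:lift}). No regularity is assumed of the spectrum or of the way its strata are glued. For complex $A$ it follows that
\[
A \text{ is matricially stable}\iff \Inf(A)\otimes\QQ=0
\]
(Theorem~\ref{thm:stable}). This characterises the matricially stable noncommutative CW complexes of every dimension, and gives Lin's theorem with an arbitrary finite group of unitary and anti-unitary symmetries. It also completes the classification for type I groups: a countable virtually abelian group $G$ is matricially stable if and only if its rank is at most two and $H_2(C_G(g),\QQ)=0$ for every $g$ of finite order (Theorem~\ref{thm:groups}). Finally, the five unstable wallpaper groups become stable when unitary matrices are replaced by orthogonal ones, and the other twelve remain so (Theorem~\ref{thm:wall}).

The proof filters $A$ by bundles of matrix algebras over $\RR$, $\CC$ and $\HH$, and removes them one at a time. The key point is that in dimension two every infinitesimal class of a quotient lifts to an infinitesimal class, so that no secondary obstruction appears along the way. The only perturbation theorem we import is the one for the sphere, due to Loring and to Loring--S\o rensen. What our results leave undecided is stated in Remark~\ref{rem:scope}.

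\medskip
{\bf General plan.} Section 1 introduces infinitesimals and indices. Section 2 deals with quotients and inductive limits, and Section 3 with extensions. In Section 4 we solve the lifting problem for trivial bundles. In Section 5 we construct homomorphisms with non-zero index. The main theorems are proved in Section 6 and applied to groups in Section 7. Appendix A describes the stratification of a real subhomogeneous algebra.

\medskip
{\bf Preliminaries and conventions.} Unless they are said to be complex, $\cstar$-algebras are real, homomorphisms are $\RR$-linear ${}^\ast$-homomorphisms, not necessarily unital, and tensor products are over $\RR$. A complex algebra may always be regarded as a real one. We write $A_\CC=A\otimes\CC$, and $\sigma$ for its conjugate-linear involution. We say that $A$ is \emph{$N$-subhomogeneous} if the irreducible representations of $A_\CC$ have dimension at most $N$. Subhomogeneous algebras are always assumed separable. We put
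\[
\dim A=\max_n\ \dim\Prim_n(A_\CC),
\]
where $\Prim_n$ is the locally compact Hausdorff space of classes of $n$-dimensional irreducible representations. We define $\dim_\HH A$ in the same way, using only the representations in which the image of $A$ is a matrix algebra over $\HH$. Our reference for covering dimension is~\cite{Eng}.

A \emph{bundle algebra} with base $X$ and fibre $M$ is the algebra of sections vanishing at infinity of a locally trivial bundle over $X$ with fibre $M$. Here $M$ is a finite-dimensional $\cstar$-algebra and $X$ is locally compact, Hausdorff and second-countable.

By $K_j$ we mean the $8$-periodic $K$-theory of real $\cstar$-algebras~\cite{Sch}. The letter $D$ stands for one of $\RR,\CC,\HH$. We have
\begin{equation}\label{eq:table}
K_0(D)=\ZZ,\quad K_{-1}(D)=0,\quad K_{-2}(\RR)=0,\quad K_{-2}(\CC)=\ZZ,\quad K_{-2}(\HH)=\ZZ/2 .
\end{equation}
For complex algebras and $\CC$-linear homomorphisms we identify $K_{-2}$ with $K_0$ by Bott periodicity. The symbol $\sigma_\ast$ always denotes the map induced by $\sigma$ on $K_0(A_\CC)$.

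\section{Infinitesimals and indices}

In this section we define the obstructions and recall the case of the sphere. For a sequence $E=(E_n)$ of finite-dimensional $\cstar$-algebras, put
\[
\cQ(E)=\prod_nE_n\Big/\bigoplus_nE_n .
\]

\begin{df}
A homomorphism $\vp:A\To\cQ(E)$ \emph{lifts} if it is induced by a sequence of homomorphisms $\psi_n:A\To E_n$. A complex algebra $A$ is \emph{matricially stable} if every $\CC$-linear $\vp$ lifts whenever $E_n=M_{k_n}(\CC)$. A real algebra $A$ is \emph{orthogonally stable} if every $\vp$ lifts whenever $E_n=M_{k_n}(\RR)$.
\end{df}

A $\CC$-linear $\vp$ that lifts has a $\CC$-linear lift. Indeed, $a\mapsto\frac12(\psi_n(a)-i\psi_n(ia))$ is a $\CC$-linear homomorphism, and this sequence induces $\vp$ as well.

\begin{df}
A class $x\in K_{-2}(A)$ is \emph{infinitesimal} if $\pi_\ast x=0$ for every homomorphism $\pi$ from $A$ to a finite-dimensional $\cstar$-algebra. These classes form a subgroup $\Inf(A)$.
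\end{df}

It is enough to test surjections onto simple algebras, and $\Inf$ is clearly a functor. If $A$ is complex and unital, $\Inf(A)$ contains the infinitesimals in the sense of~\cite{ELP1}, namely the $x\in K_0(A)$ with $-[1]\le mx\le[1]$ for all $m\in\ZZ$.

For every $j$, the group $\bigoplus_nK_j(E_n)$ injects into $K_j(\prod_nE_n)$, as the coordinate projections show. The quotient is therefore $K_j(\cQ(E))$, and the coordinate projections induce a map
\[
\kappa:K_{-2}(\cQ(E))\To\prod_nK_{-2}(E_n)\Big/\bigoplus_nK_{-2}(E_n).
\]

\begin{df}
The \emph{index} of $\vp:A\To\cQ(E)$ is $\ind(\vp)=\kappa\circ\vp_\ast$. We say that $\vp$ is \emph{$D$-unobstructed} if the index of $\vp\otimes\id_D:A\otimes D\To\cQ(E\otimes D)$ vanishes on $\Inf(A\otimes D)$.
\end{df}

Replacing $D$ by $M_m(D)$ does not change this condition. In the $\CC$-linear case with $E_n=M_{k_n}(\CC)$, the index of the class of a projection $e$ is the sequence of ranks of projections representing $\vp(e)$.

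\begin{lem}\label{lem:basic}
Let $\vp:A\To\cQ(E)$ be a homomorphism.
\begin{itemize}
\item[(a)] If $\vp$ lifts, it is $D$-unobstructed for every $D$.
\item[(b)] If $\vp$ is $D$-unobstructed, so is $\vp\circ\mu$ for every homomorphism $\mu:B\To A$.
\item[(c)] Composing $\vp$ with isomorphisms of the $E_n$ onto corners of other finite-dimensional algebras does not change the kernel of $\ind(\vp\otimes\id_D)$.
\item[(d)] If $\vp$ is $\CC$-linear and $\RR$-unobstructed, it is $D$-unobstructed for every $D$.
\end{itemize}
\end{lem}

\begin{proof}
Parts (a) and (b) follow from the definitions. The inclusion of a corner in a finite-dimensional algebra is injective in $K$-theory, which gives (c). In (d), the homomorphism $\vp\otimes\id_\CC$ is isomorphic to $\vp\oplus\vp$, and $\vp\otimes\id_\HH$ to the $2\times2$ amplification of $\vp$.
\end{proof}

Let $H_1,H_2,H_3\in M_k(D)$ be self-adjoint, with $\|[H_r,H_s]\|\le\delta$ and $\|\sum H_r^2-1\|\le\delta$. For small $\delta$, the sum of the tensor products of the $H_r$ with the Pauli matrices is invertible. It defines the \emph{Bott class} of the triple in $K_{-2}(D)$~\cite{HL,LS1}. This is the Bott index for $D=\CC$ and the Pfaffian--Bott index for $D=\HH$.

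\begin{thm}[Loring~\cite{Lor}, Loring--S\o rensen~\cite{LS1}]\label{thm:sphere}
For every $\ve>0$ there is $\delta>0$, independent of $k$ and $D$, such that any triple as above with zero Bott class is within $\ve$ of a triple of commuting self-adjoint elements of $M_k(D)$ whose squares add up to $1$.
\end{thm}

\begin{cor}\label{cor:sphere}
A unital homomorphism $\vp:C(S^2,\RR)\To\cQ(E)$ with $\ind(\vp)=0$ lifts.
\end{cor}

\begin{proof}
Represent the images of the three coordinate functions by self-adjoint sequences. The Bott classes of the resulting triples represent the value of $\ind(\vp)$ on the Bott class of the coordinate functions. They therefore vanish for large $n$, and Theorem~\ref{thm:sphere} applies in each simple summand of $E_n$.
\end{proof}

\section{Quotients and inductive limits}

The results of this section come from compactness. The simple quotients of $N$-subhomogeneous algebras belong to a finite list $\cM_N$ of algebras $M_m(D)$. For $M\in\cM_N$ and $A$ separable, $\Hom(A,M)$ is compact and metrisable for pointwise convergence. If $A$ is $N$-subhomogeneous and $E_n$ is finite-dimensional, any homomorphism $\psi_n:A\To E_n$ can be written as
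\begin{equation}\label{eq:factor}
\psi_n=j_n\circ(\pi_{n,1},\dots,\pi_{n,r_n}),
\end{equation}
with $\pi_{n,s}\in\Hom(A,M_{n,s})$, $M_{n,s}\in\cM_N$, and $j_n$ an isomorphism of $\bigoplus_sM_{n,s}$ onto $\psi_n(A)$.

\begin{lem}\label{lem:closed}
Let $A$ be separable. A pointwise limit $\vp$ of homomorphisms $A\To\cQ(E)$ that lift, lifts.
\end{lem}

\begin{proof}
This is the usual diagonal argument (compare~\cite[19.1.3]{LorB}). Take a dense sequence $(a_j)$ and representatives $(b_{j,n})_n$ of $\vp(a_j)$. For each $k$ there are homomorphisms $\psi^k_n$ and an integer $N_k>N_{k-1}$ such that $\|\psi^k_n(a_j)-b_{j,n}\|<1/k$ for $j\le k$ and $n\ge N_k$. Put $\psi_n=\psi_n^k$ for $N_k\le n<N_{k+1}$.
\end{proof}

\begin{pro}\label{pro:quot}
Let $q:A\To B$ be a surjection with $A$ subhomogeneous, and let $\vp:B\To\cQ(E)$. If $\vp\circ q$ lifts, so does $\vp$. In particular, matricial stability of complex subhomogeneous algebras passes to quotients.
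\end{pro}

\begin{proof}
Write a lift of $\vp\circ q$ in the form~\eqref{eq:factor}. For $a\in\ker q$ we have $\max_s\|\pi_{n,s}(a)\|\to0$. Hence every limit point of the $\pi_{n,s}$, as $n\to\infty$, factors through $B$. By compactness, the distance from $\pi_{n,s}$ to $\Hom(B,M_{n,s})$ tends to zero uniformly in $s$. Replacing each $\pi_{n,s}$ by a nearest point of $\Hom(B,M_{n,s})$ gives a lift of $\vp$.
\end{proof}

\begin{pro}\label{pro:limit}
Let $A=\varinjlim A_i$ be the limit of a sequence of $N$-subhomogeneous algebras, with canonical maps $\mu_i:A_i\To A$.
\begin{itemize}
\item[(a)] If $\vp:A\To\cQ(E)$ and every $\vp\circ\mu_i$ lifts, then $\vp$ lifts.
\item[(b)] $\Inf(A)=\bigcup_i\mu_{i\ast}\Inf(A_i)$.
\end{itemize}
\end{pro}

\begin{proof}
Fix $i$ and $M\in\cM_N$. For $j\ge i$ let $Z_j$ be the image of $\Hom(A_j,M)$ in $\Hom(A_i,M)$. These compact sets decrease. Since $\Hom(A,M)=\varprojlim\Hom(A_j,M)$, their intersection is the image $Z$ of $\Hom(A,M)$. So every neighbourhood of $Z$ contains $Z_j$ for large $j$.

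(a) Let $F\subset A_i$ be finite and $\ve>0$. For large $j$ and all $M\in\cM_N$, every homomorphism $A_j\To M$ agrees on $F$, up to $\ve$, with a homomorphism $A\To M$. Apply this to the components~\eqref{eq:factor} of a lift of $\vp\circ\mu_j$. We obtain a homomorphism $A\To\cQ(E)$ that lifts and is within $\ve$ of $\vp$ on $\mu_i(F)$. Now use Lemma~\ref{lem:closed}.

(b) Let $x\in\Inf(A)$, say $x=\mu_{i\ast}y$. The function $\pi\mapsto\pi_\ast y$ on $\Hom(A_i,M)$ is locally constant, because it evaluates a class in $K_{-2}(C(\Hom(A_i,M),M))$. It vanishes on $Z$, hence on $Z_j$ for large $j$. As $\cM_N$ is finite, the image of $y$ in $K_{-2}(A_j)$ is infinitesimal for large $j$.
\end{proof}

\section{Extensions by bundle algebras}

We now pass from an ideal and a quotient to the whole algebra. The bound on the dimension enters through the next lemma.

\begin{lem}\label{lem:top}
Let $Y$ be a compact Hausdorff space, $Z\subset Y$ a closed subset, and $M$ a finite-dimensional $\cstar$-algebra. If $\dim Y\le2$, then $\Inf(C(Y,M))\To\Inf(C(Z,M))$ is surjective. If $\dim Y\le1$, then $\Inf(C(Y,M))=0$.
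\end{lem}

\begin{proof}
We may assume that $M$ is simple. On compact Hausdorff spaces, the functor $K_{-2}(C(\cdot,M))$ is represented by a CW complex $\Omega$ with $\pi_i(\Omega)=K_{i-2}(M)$. A class is infinitesimal exactly when it vanishes at every point, that is, when it is given by a map into the base component $\Omega_0$. By~\eqref{eq:table}, $\Omega_0$ is simply connected and $\pi_2(\Omega_0)=\ZZ$. We may thus suppose that $\Omega_0$ is obtained from $S^2$ by attaching cells of dimension at least three.

A map from a compact space of dimension at most $d$ to a CW complex factors, up to homotopy, through a finite complex of dimension at most $d$. This proves the second assertion. It also shows that every class in $\Inf(C(Z,M))$ is given by a map $Z\To S^2$ when $\dim Y\le2$. Such a map extends to $Y$, by Alexandroff's characterisation of covering dimension.
\end{proof}

\begin{pro}\label{pro:surj}
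Let $A$ be subhomogeneous, and let the ideal $I\subset A$ be a bundle algebra whose base has dimension at most two. Then $\Inf(A)\To\Inf(A/I)$ is surjective.
\end{pro}

\begin{proof}
Suppose first that $I=C_0(U,M)$. Put $Y=\beta U$ and $Z=\beta U\setminus U$, so that $\dim Y=\dim U\le2$. The multiplier algebra of $I$ is $C(Y,M)$, and $A$ is the pull-back of
\[
A/I\stackrel{\tau}{\To}C(Z,M)\longleftarrow C(Y,M),
\]
where $\tau$ is the Busby map. Let $x\in\Inf(A/I)$. By Lemma~\ref{lem:top}, $\tau_\ast x$ extends to some $y\in\Inf(C(Y,M))$. The Mayer--Vietoris sequence provides $z\in K_{-2}(A)$ with images $x$ and $y$. Every simple finite-dimensional quotient of $A$ factors through $A/I$ or through evaluation at a point of $U$. Hence $z$ is infinitesimal.

In general, cover the base by trivialising open sets $V_1,V_2,\dots$, and let $I_k\subset I$ be the ideal corresponding to $V_1\cup\dots\cup V_k$. Then $I_0=0$, $I=\overline{\bigcup I_k}$, and
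\begin{equation}\label{eq:filtration}
I_k/I_{k-1}\cong C_0(U_k,M),\qquad U_k=V_k\setminus(V_1\cup\dots\cup V_{k-1}).
\end{equation}
By Proposition~\ref{pro:limit}(b), any class in $\Inf(A/I)$ comes from some $\Inf(A/I_k)$. Applying the first case $k$ times lifts it to $\Inf(A)$.
\end{proof}

\begin{lem}\label{lem:split}
Let $A$ be separable, let the ideal $I\subset A$ be a bundle algebra, and let $\vp:A\To\cQ(E)$ be such that $\vp|_I$ lifts. Then there is a projection $p\in\cQ(E)$, represented by projections $p_n\in E_n$, such that $p$ commutes with $\vp(A)$, the homomorphism $p\vp$ lifts to $\prod_np_nE_np_n$, and $(1-p)\vp$ vanishes on $I$.
\end{lem}

\begin{proof}
Compactly supported real functions on the base give an approximate unit $(e_k)$ of $I$ with $e_{k+1}e_k=e_k$. It is central in $I$, hence in $A$. Let $(\psi_n)$ lift $\vp|_I$. Extend each $\psi_n$ to a homomorphism $A\To\psi_n(I)$, and let $\psi:A\To\cQ(E)$ be the induced map.

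Let $p_{k,n}$ be the support projection of $\psi_n(e_k)$. It commutes with $\psi_n(A)$, and $p_{k,n}\psi_n(e_{k+1})=p_{k,n}$. The class $P_k$ of $(p_{k,n})_n$ therefore satisfies
\[
P_k\vp(a)=P_k\vp(e_{k+1}a)=P_k\psi(e_{k+1}a)=P_k\psi(a),\qquad a\in A .
\]
Take a dense sequence $(a_j)$ in $A$ and representatives $(b_{j,n})_n$ of $\vp(a_j)$. If $k(n)$ tends to infinity slowly enough, the projections $p_n=p_{k(n),n}$ satisfy $\|p_n(b_{j,n}-\psi_n(a_j))\|\to0$ for every $j$. Thus $p\vp(a)=p\psi(a)$ for all $a$, and taking adjoints gives $\vp(a)p=\psi(a)p$. It follows that $p$ commutes with $\vp(A)$ and that $(p_n\psi_n)$ lifts $p\vp$. Finally, $p_n\psi_n(e_k)=\psi_n(e_k)$ once $k(n)\ge k$. So $(1-p)\vp(e_k)=0$ for all $k$.
\end{proof}

We will run the same induction with three different sets of hypotheses, so it is convenient to name them.

\begin{df}
Let $\cE$ be a class of finite-dimensional $\cstar$-algebras closed under taking corners, and let $\cD\subset\{\RR,\CC,\HH\}$. A subhomogeneous algebra $A$ has \emph{property $L(\cE,\cD)$} if every $\vp:A\To\cQ(E)$ with $E_n\in\cE$ that is $D$-unobstructed for all $D\in\cD$ lifts. We write $L(\cD)$ when $\cE$ is the class of all finite-dimensional algebras.
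\end{df}

\begin{pro}\label{pro:perm}
Fix $\cE$ and $\cD$, and write $L$ for $L(\cE,\cD)$.
\begin{itemize}
\item[(a)] Property $L$ passes to quotients, and to limits of sequences of $N$-subhomogeneous algebras.
\item[(b)] Let $I\subset A$ be as in Proposition~\ref{pro:surj}. If $I$ and $A/I$ have property $L$, so does $A$.
\item[(c)] A bundle algebra with fibre $M$ and base $X$, $\dim X\le2$, has property $L$ provided that $C_0(U,M)$ has it for every locally closed $U\subset X$.
\end{itemize}
\end{pro}

\begin{proof}
Part (a) follows from Propositions~\ref{pro:quot} and~\ref{pro:limit}(a), with Lemma~\ref{lem:basic}(b).

(b) Let $\vp$ be $D$-unobstructed for all $D\in\cD$. The same holds for $\vp|_I$, which therefore lifts. Lemma~\ref{lem:split} gives an orthogonal decomposition $\vp=p\vp+\vp'\circ q$. Here $q:A\To A/I$ is the quotient map and $\vp':A/I\To\cQ(E')$, with $E'_n=(1-p_n)E_n(1-p_n)\in\cE$.

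Let $D\in\cD$ and $x'\in\Inf((A/I)\otimes D)$. Proposition~\ref{pro:surj}, applied to $I\otimes D\subset A\otimes D$, lifts $x'$ to some $x\in\Inf(A\otimes D)$. The index of $\vp\otimes\id_D$ vanishes on $x$ by hypothesis. That of $p\vp\otimes\id_D$ vanishes on $x$ because $p\vp$ lifts. By additivity and Lemma~\ref{lem:basic}(c), the index of $\vp'\otimes\id_D$ vanishes on $x'$. Hence $\vp'$ lifts, and adding the two lifts gives one of $\vp$.

(c) By~\eqref{eq:filtration} and (b), each $I_k$ has property $L$. Then apply (a).
\end{proof}

\section{Intermediate lifting theorem}

This section treats trivial bundles. Only the division algebra of the fibre matters.

\begin{thm}\label{thm:trivial}
Let $U$ be locally compact, Hausdorff and second-countable, with $\dim U\le2$. Then $C_0(U,M_m(D))$ has property $L(\{D\})$.
\end{thm}

We need two lemmas. For complex matrices, results of the type of the first one are in~\cite{GL,ELP2,ES}.

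\begin{lem}\label{lem:comm}
For $U$ as above, every $\vp:C_0(U,\RR)\To\cQ(E)$ with $\ind(\vp)=0$ lifts.
\end{lem}

\begin{proof}
Since $K_{-2}(\RR)=0$, every class in $K_{-2}(C_0(U,\RR))$ is infinitesimal, and the claim is that $C_0(U,\RR)$ has property $L(\{\RR\})$. For the same reason, the unital extension of $\vp$ to $C(U^+,\RR)$ has index zero. Thus the claim for the one-point compactification $U^+$ implies the claim for $U$.

Corollary~\ref{cor:sphere} now gives the case $U=\RR^2$. The cases of $\RR$ and of a point follow by passing to quotients. For a finite polyhedron of dimension at most two, we remove a maximal open simplex and use Proposition~\ref{pro:perm}(b) and induction. In general, $U^+$ is a compact metrisable space of dimension at most two. By Freudenthal's theorem it is the inverse limit of a sequence of such polyhedra, and Proposition~\ref{pro:perm}(a) applies.
\end{proof}

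Put $M=M_m(D)$. Fix a finite group $\Gamma$ of unitaries spanning $M$ over $\RR$, for instance the monomial matrices whose non-zero entries lie in $D\cap\{\pm1,\pm i,\pm j,\pm k\}$. The next lemma replaces, for real algebras, the projectivity of cones over matrix algebras~\cite{LorB}.

\begin{lem}\label{lem:cone}
For every $\vp:C_0(U,\RR)\otimes M\To\cQ(E)$ there are homomorphisms $\rho_n:M\To E_n$ such that the induced map $\rho:M\To\cQ(E)$ satisfies
\[
\rho(a)\vp(f\otimes1)=\vp(f\otimes a)=\vp(f\otimes1)\rho(a),\qquad f\in C_0(U,\RR),\ a\in M .
\]
\end{lem}

\begin{proof}
Let $\lambda:\RR[\Gamma]\To M_\Gamma(\RR)$ be the left regular representation. The quotient $M$ of $\RR[\Gamma]$ identifies with a direct summand, and we denote by $\pi$ the restriction of $\lambda$ to it. Choose a strictly positive $h\in C_0(U,\RR)$, and consider the column
\[
v=|\Gamma|^{-1/2}\big(\vp(h^{1/2}\otimes g^{-1})\big)_{g\in\Gamma}
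\]
over $\cQ(E)$. For $t\in\Gamma$, the $g$-entry of $\lambda(t)v$ is $|\Gamma|^{-1/2}\vp(h^{1/2}\otimes g^{-1}t)$. Hence $\pi(1)v=v$ and $v^\ast\pi(a)v=\vp(h\otimes a)$. The $(g,g')$-entry of $k=vv^\ast$ depends only on $g^{-1}g'$, so $k$ commutes with $\lambda(\Gamma)$.

Represent $v$ by columns $v_n$ over $E_n$ with $\pi(1)v_n=v_n$. Let $k_n$ be the average of the $\lambda(g)v_nv_n^\ast\lambda(g)^\ast$, so that $\delta_n=\|k_n-v_nv_n^\ast\|\to0$. The spectral projection $q_n$ of $k_n$ for $(2\delta_n,\infty)$ commutes with $\pi(M)$, and $q_nv_nv_n^\ast q_n$ is invertible in the corner cut by $q_n$. Put
\[
w_n=(q_nv_nv_n^\ast q_n)^{-1/2}q_nv_n,\qquad \rho_n(a)=w_n^\ast\pi(a)w_n .
\]
Since $w_nw_n^\ast=q_n$, each $\rho_n$ is a homomorphism. The classes $q$ and $w$ of these sequences satisfy $qk=k$, hence $qv=v$ and $v=k^{1/2}w$. Therefore $\vp(h\otimes a)=w^\ast k\pi(a)w$, and
\[
\rho(a)\vp(h\otimes1)=w^\ast\pi(a)qk\pi(1)w=\vp(h\otimes a).
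\]
The multiples of $h$ are dense in $C_0(U,\RR)$, which gives the first identity. The second follows by taking adjoints.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trivial}]
Let $\vp$ be $D$-unobstructed, and take $\rho_n$ as in Lemma~\ref{lem:cone}. Let $E'_n$ be the commutant of $\rho_n(M)$ in $\rho_n(1)E_n\rho_n(1)$. Averaging representatives over $\rho_n(\Gamma)$ shows that $\vp_0(f)=\vp(f\otimes1)$ lies in $\cQ(E')\subset\cQ(E)$. If $(\psi_n)$ lifts $\vp_0$ to $\prod_nE_n'$, then $f\otimes a\mapsto\psi_n(f)\rho_n(a)$ lifts $\vp$. By Lemma~\ref{lem:comm}, it remains to see that $\vp_0:C_0(U,\RR)\To\cQ(E')$ has index zero.

Consider the projections
\[
e=\frac1{|\Gamma|}\sum_{g\in\Gamma}g\otimes g^{-1}\in M\otimes M^{\op},\qquad e_n=(\rho_n\otimes\id)(e)\in E_n\otimes M^{\op},
\]
and the homomorphisms $j_n:E'_n\To E_n\otimes M^{\op}$, $j_n(b)=(b\otimes1)e_n$. The linear map $b\otimes a\mapsto b\rho_n(a)$ is a left inverse of $j_n$. Moreover $e(1\otimes a)=e(a\otimes1)$ for $a\in M$, so that
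\[
e_n(b\otimes a)e_n=e_n(\rho_n(a)b\otimes1)e_n=j_n\Big(\frac1{|\Gamma|}\sum_g\rho_n(ga)\,b\,\rho_n(g)^\ast\Big),\qquad b\in E_n.
\]
Thus $j_n$ is an isomorphism onto the corner cut by $e_n$. If $j(f)=f\otimes e$, then $(j_n)\circ\vp_0=(\vp\otimes\id_{M^{\op}})\circ j$. The image of $j_\ast$ consists of infinitesimal classes and $M^{\op}\cong M_m(D)$, so this composite has index zero. By Lemma~\ref{lem:basic}(c), so has $\vp_0$.
\end{proof}

\section{Construction of homomorphisms with non-zero index}

In this section algebras, homomorphisms and tensor products are complex. We adapt Dadarlat's method of compressing a $K$-homology class~\cite{Dad}. An infinitesimal class may be divisible, and then $K$-homology does not see it, so we take coefficients in the universal UHF algebra $\cU$.

\begin{pro}\label{pro:exist}
Let $A$ be a complex subhomogeneous algebra, of any dimension, and let $x\in\Inf(A)$ have infinite order. Then there is a $\CC$-linear homomorphism $\vp:A\To\cQ(E)$, with $E_n=M_{k_n}(\CC)$, such that $\ind(\vp)(x)\ne0$.
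\end{pro}

\begin{proof}
Choose $\alpha:K_0(A)\To\QQ=K_0(\cU)$ with $\alpha(x)\neq0$. Since $A$ is separable and of type I, the universal coefficient theorem~\cite{RS} shows that $\alpha$ comes from $KK(A,\cU)$. It is thus induced by two unital homomorphisms $\theta_0,\theta_1$ from the unitisation $A^+$ to the multiplier algebra of $\cK\otimes\cU$, equal modulo $\cK\otimes\cU$.

Let $\rho$ be a faithful unital representation of $A^+$ on $\ell^2$ which is a direct sum of finite-dimensional ones, each repeated infinitely often. We also write $\rho$ for $\rho\otimes1$. By Kasparov's absorption theorem~\cite[Theorem 6]{Kas}, $\theta_1\oplus\rho$ is unitarily equivalent to $\rho$ modulo $\cK\otimes\cU$. After adding $\rho$ to both $\theta_i$ and conjugating them by one unitary, we may suppose that both agree with $\rho$ modulo $\cK\otimes\cU$. They then take values in the split extension $B=\rho(A^+)+\cK\otimes\cU$, and $\alpha=\theta_{0\ast}-\theta_{1\ast}$ with values in $K_0(\cU)\subset K_0(B)$. One of the two, say $\theta$, satisfies
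\[
c:=\theta_\ast x-\rho_\ast x\in\QQ\setminus\{0\}.
\]

Let $P_n$ be projections of finite rank $r_n$ that commute with $\rho$ and increase to $1$. Define $\vartheta_n:A^+\To M_{r_n}(\cU)$ by $\vartheta_n(a)=P_n\theta(a)P_n$. As $(P_n)$ is an approximate unit of $\cK\otimes\cU$,
\[
\|\theta(a)-\vartheta_n(a)-(1-P_n)\rho(a)\|\To0,\qquad a\in A^+ .
\]
So the $\vartheta_n$ are asymptotically multiplicative. Moreover, if $e$ is a projection over $A^+$ and $e_n$ is a projection close to $\vartheta_n(e)$, then $\theta_\ast[e]-\rho_\ast[e]=[e_n]-[P_n\rho(e)]$ for large $n$. Write $x=[e]-[e']$. The finite-dimensional representation $P_n\rho$ kills $x$, so $[e_n]-[e'_n]=c$ for large $n$.

Finally, compose $\vartheta_n$ with the conditional expectation of $\cU$ onto a unital subalgebra $M_{m_n}(\CC)$. Choose the latter so large that the images of the first $n$ terms of a dense sequence in $A^+$ move by less than $1/n$. The resulting contractive maps into $M_{r_nm_n}(\CC)$ induce a homomorphism $\vp$, and $\ind(\vp)(x)$ is the class of the sequence $(m_nc)$.
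\end{proof}

\section{The main theorems}

We can now state the results announced in the introduction.

\begin{thm}\label{thm:lift}
Let $A$ be a subhomogeneous real $\cstar$-algebra with $\dim A\le2$, and let $\vp:A\To\cQ(E)$ be a homomorphism.
\begin{enumerate}
\item $\vp$ lifts if and only if it is $D$-unobstructed for $D=\RR,\CC,\HH$.
\item If $A$ and the $E_n$ are complex and $\vp$ is $\CC$-linear, then $\vp$ lifts if and only if $\ind(\vp)$ vanishes on $\Inf(A)\subset K_0(A)$.
\item If $\dim_\HH A\le1$ and $E_n=M_{k_n}(\RR)$, then $\vp$ lifts if and only if it is $\CC$-unobstructed, that is, if and only if its complexification lifts.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:stable}
Let $A$ be subhomogeneous with $\dim A\le2$.
\begin{enumerate}
\item If $A$ is complex, it is matricially stable if and only if $\Inf(A)$ is a torsion group.
\item If $A$ is real and $\dim_\HH A\le1$, it is orthogonally stable if and only if $x+\sigma_\ast x$ has finite order for every $x\in\Inf(A_\CC)\subset K_0(A_\CC)$.
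\end{enumerate}
\end{thm}

Before the proofs we give two consequences. Recall that a noncommutative CW complex is built from a finite-dimensional complex algebra by attaching $C([0,1]^d,F_d)$ along the boundary, for $d=1,\dots,n$, with $F_d$ finite-dimensional~\cite{ELP1}.

\begin{cor}\label{cor:nccw}
A noncommutative CW complex $A$ is matricially stable if and only if $F_d=0$ for $d\ge3$ and $\Inf(A)$ is torsion. In particular, the condition of~\cite[8.2.2(ii)]{ELP1} is necessary.
\end{cor}

\begin{proof}
If $F_d=0$ for $d\ge3$, then $\dim A\le2$ by the sum theorem for dimension, and Theorem~\ref{thm:stable} applies. Otherwise, restriction to a $2$-sphere inside a top-dimensional cell maps $A$ onto some $C(S^2,M_m(\CC))$. This quotient has an infinitesimal class of infinite order. By Propositions~\ref{pro:exist} and~\ref{pro:quot}, $A$ is not matricially stable.
\end{proof}

\begin{cor}\label{cor:lin}
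Let $\Gamma$ be a finite group and $r:\Gamma\To O(2)$ a homomorphism. For every $\ve>0$ there is $\delta>0$ with the following property. Let $u:\Gamma\To O(k)$ be a representation, and let $H_1,H_2\in M_k(\RR)$ be symmetric contractions with
\[
\|[H_1,H_2]\|\le\delta,\qquad u(g)H_ju(g)^\ast=\sum_ir(g)_{ij}H_i\quad(g\in\Gamma).
\]
Then $(H_1,H_2)$ is within $\ve$ of a commuting symmetric pair that satisfies the same covariance relations.
\end{cor}

One may include in $\Gamma$ the operators defining a complex or quaternionic structure on $\RR^k$. The corollary therefore covers Hermitian matrices over $\CC$ and $\HH$, with any finite group of unitary or anti-unitary symmetries. Compare~\cite{Lin,LS3,Her}.

\begin{proof}
Let $X$ be the closed disc of radius $2$ and $A=C(X,\RR)\rtimes\Gamma$. By Lemma~\ref{lem:dim}, $A$ is subhomogeneous with $\dim A\le2$. Contracting $X$ to its centre shows that $\id_A$ is homotopic to a homomorphism with finite-dimensional range. So $\Inf(A\otimes D)=0$ for every $D$.

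A sequence of counterexamples with $\delta\to0$ and representations $u_n$ would define a unital homomorphism $A\To\cQ(E)$. By Theorem~\ref{thm:lift} it has a lift $(\psi_n)$, unital for large $n$. The polar parts of $|\Gamma|^{-1}\sum_gu_n(g)\psi_n(g)^\ast$ are orthogonal for large $n$, tend to $1$, and conjugate $\psi_n|_\Gamma$ to $u_n$. After this conjugation, the images of the coordinate functions give a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
The conditions are necessary by Lemma~\ref{lem:basic}(a). By Lemma~\ref{lem:strata}, $A$ has a finite composition series whose subquotients are bundle algebras with simple fibres and bases of dimension at most two. By Proposition~\ref{pro:perm}(b) and (c), $A$ has property $L(\cE,\cD)$ as soon as $C_0(U,M)$ has it for each fibre $M$ and each locally closed subset $U$ of the corresponding base.

For $L(\{\RR,\CC,\HH\})$ this is Theorem~\ref{thm:trivial}, and (1) follows. Part (2) follows from (1) and Lemma~\ref{lem:basic}(d).

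For (3), let $\cE$ consist of the algebras $M_k(\RR)$, $k\ge0$, and let $\cD=\{\CC\}$. By Theorem~\ref{thm:trivial}, it suffices to check that a $\CC$-unobstructed homomorphism $C_0(U,M_m(D))\To\cQ(E)$ is $D$-unobstructed. There is nothing to prove for $D=\CC$. For $D=\RR$ the index takes values in the zero group, by~\eqref{eq:table}. For $D=\HH$ we have $\dim U\le1$. Then $\Inf(C_0(U,M\otimes\HH))$ embeds in $\Inf(C(U^+,M\otimes\HH))$, which is zero by Lemma~\ref{lem:top}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
(1) The group $\prod\ZZ/\bigoplus\ZZ$ is torsion-free. If $\Inf(A)$ is torsion, every index vanishes on it, and Theorem~\ref{thm:lift}(2) applies. The converse is Proposition~\ref{pro:exist}.

(2) Let $\vp:A\To\cQ(E)$ with $E_n=M_{k_n}(\RR)$, and let $\vp_\CC$ be its complexification. Complex conjugation of matrices preserves rank, so
\[
\ind(\vp_\CC)(x+\sigma_\ast x)=2\ind(\vp_\CC)(x).
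\]
If the condition holds, $\vp$ is therefore $\CC$-unobstructed, and it lifts by Theorem~\ref{thm:lift}(3).

Conversely, suppose that $y=x+\sigma_\ast x$ has infinite order. Proposition~\ref{pro:exist} gives a $\CC$-linear $\theta$ on $A_\CC$ with $\ind(\theta)(y)\ne0$. Let $\vp$ be $\theta|_A$ followed by the embeddings $M_{k_n}(\CC)\subset M_{2k_n}(\RR)$. Then $\vp_\CC$ is unitarily equivalent to $a\mapsto\theta(a)\oplus\overline{\theta(\sigma(a))}$. Hence $\ind(\vp_\CC)(x)=\ind(\theta)(y)\neq0$, and $\vp$ does not lift.
\end{proof}

\begin{rem}\label{rem:scope}
Two cases are not covered by Theorem~\ref{thm:stable}.

When $\dim_\HH A=2$, Theorem~\ref{thm:lift}(1) still decides whether a given homomorphism lifts. However, $\ZZ/2$-valued indices then occur~\cite{HL}, and we do not determine which of them are realised.

When $A$ is complex and $\dim A\ge3$, Propositions~\ref{pro:quot} and~\ref{pro:exist} show that stability forces $\Inf(B)$ to be torsion for every quotient $B$. This suffices for cell complexes and for groups, but we claim no criterion for arbitrary spectra. It is stated in~\cite{ES} that $C(X)$ is never matricially stable if $3\le\dim X<\infty$. We have not used that statement. Its proof relies on the existence of a closed subset of $X$ with non-zero $\check H^2(\cdot,\QQ)$ (Theorem 3.7 of the arXiv version), which we cannot reconcile with Dranishnikov's compacta of dimension three and rational cohomological dimension one~\cite{Dra}.
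\end{rem}

\section{Example: case of a virtually abelian group}

We end by making the criteria explicit for groups. A countable group $G$ is called matricially stable if $\cstar(G)$ is. This means that any maps $f_n:G\To U(k_n)$ with $\|f_n(gh)-f_n(g)f_n(h)\|\to0$ for all $g,h$ are pointwise asymptotic to representations~\cite{ESS}. Orthogonal stability is defined likewise, with $O(k_n)$ and the real group $\cstar$-algebra.

Throughout, $G$ is countable and $L\subset G$ is a normal abelian subgroup with finite quotient $P$. The group $G$ acts through $P$ on $V=L\otimes\QQ$, and its \emph{rank} is $\dim V$. The dual group $\widehat L$ has dimension $\dim V$. By Lemma~\ref{lem:dim}, $\cstar(G)$ is subhomogeneous and $\dim\cstar(G)\le\dim V$.

\begin{thm}\label{thm:groups}
For a countable virtually abelian group $G$, the following are equivalent:
\begin{itemize}
\item[(a)] $G$ is matricially stable;
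\item[(b)] $G$ has rank at most two, and $H_2(C_G(g),\QQ)=0$ for every $g\in G$ of finite order;
\item[(c)] either $G$ has rank at most one, or it has rank two and every element of finite order acting trivially on $V$ commutes with an element acting on $V$ with determinant $-1$.
\end{itemize}
\end{thm}

We use the Baum--Connes conjecture for amenable groups~\cite{HK} and the equivariant Chern character~\cite{Lu}. Together they give an isomorphism
\begin{equation}\label{eq:chern}
\bigoplus_{(g)}\ \bigoplus_{k\ge0}H_{2k}(C_G(g),\CC)\ \cong\ K_0(\cstar(G))\otimes_\ZZ\CC,
\end{equation}
natural for inclusions of subgroups. Here $(g)$ runs over the conjugacy classes of elements of finite order.

\begin{lem}\label{lem:inf}
The space $\Inf(\cstar(G))\otimes_\ZZ\CC$ is isomorphic to the sum of the terms with $k\ge1$ in~\eqref{eq:chern}. It is spanned by the images of the groups $\Inf(\cstar(B))$, where $B\subset G$ is finitely generated and abelian.
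\end{lem}

\begin{proof}
Let $W(G)$ be the image of the terms with $k=0$. By naturality, it is spanned by the images of the $K_0$-groups of finite cyclic subgroups. For $g$ of finite order, with spectral decomposition $g=\sum_\zeta\zeta e_\zeta$, put $w_g=\sum_\zeta[e_\zeta]\otimes\zeta$. These elements span $W(G)$ and depend only on the class $(g)$. Moreover $\pi_\ast w_g=\Tr\pi(g)$ for every finite-dimensional representation $\pi$.

We claim that $W(G)$ meets $\Inf(\cstar(G))\otimes_\ZZ\CC$ trivially. It suffices to show that the functions $\pi\mapsto\Tr\pi(g)$, for distinct classes $(g)$, are linearly independent. Fix $g$ and put $G_0=\langle L,g\rangle$. The coset $[G_0,G_0]g$ equals $\{lgl^{-1}\mid l\in L\}$. Integrating over the compact group of one-dimensional characters of $G_0$, we get
\[
\int\overline{\chi(g)}\,\Tr\big(\Ind_{G_0}^G\chi\big)(h)\,d\chi=\#\{sG_0\in G/G_0\mid s^{-1}hs\in[G_0,G_0]g\}.
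\]
This is positive for $h=g$ and zero when $h$ is not conjugate to $g$. The claim follows.

The subgroup $C_L(g)$ has finite index in $C_G(g)$, and homology commutes with increasing unions. So the term of~\eqref{eq:chern} indexed by $g$ is spanned by classes from finitely generated abelian subgroups $B\ni g$. For such $B$, the algebra $\cstar(B)$ is a finite sum of algebras $C(\TT^d)$, and
\[
K_0(\cstar(B))\otimes_\ZZ\CC=W(B)\oplus\big(\Inf(\cstar(B))\otimes_\ZZ\CC\big).
\]
Hence $W(G)$ and the images of the $\Inf(\cstar(B))$ span $K_0(\cstar(G))\otimes_\ZZ\CC$. Together with the claim, this proves both assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
The group $H_j(C_G(g),\QQ)$ is the space of $C_G(g)$-coinvariants of $\Lambda^j(V^g)$. This shows that (b) and (c) are equivalent. It also shows that the terms with $k\ge2$ in~\eqref{eq:chern} vanish in rank at most two. In that case, (a) and (b) are equivalent by Lemma~\ref{lem:inf} and Theorem~\ref{thm:stable}(1).

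It remains to exclude rank at least three (compare~\cite[Theorem 3.13]{ESS}). Choose a homomorphism $L\To\QQ^3$ whose image spans. The dual map $\RR^3\To\widehat L$ is injective near $0$, so $\widehat L$ contains an open $3$-ball as a subspace. Choose a point of this ball whose stabiliser $S\subset P$ has least order. The stabilisers of nearby points of the ball are contained in $S$, hence equal to it. So a small $2$-sphere $\Sigma$ around that point is fixed pointwise by $S$ and is disjoint from $p\Sigma$ for $p\notin S$.

The representations $\Ind_L^G\chi$, for $\chi\in\Sigma$, define a homomorphism $\cstar(G)\To C(\Sigma,M_P(\CC))$. Let $A$ be its image. A function $f\in C(\widehat L)$ is sent to $\chi\mapsto\operatorname{diag}(f(p^{-1}\chi))_{p\in P}$. By Tietze's theorem, $A$ contains $C(\Sigma)\otimes e$, where $e$ is the diagonal projection supported on $S$. The Bott class of $\Sigma$ thus gives an element of $\Inf(A)$. It has infinite order, since its image in $K_0(C(\Sigma,M_P(\CC)))$ is $|S|$ times the Bott class. By Propositions~\ref{pro:exist} and~\ref{pro:quot}, $G$ is not matricially stable.
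\end{proof}

\begin{ex}
For a wallpaper group, (c) says that some element reverses orientation. This accounts at once for the twelve stable groups of~\cite{ESS}.

Let $K$ be the Klein bottle group. Then $T\times K$ is matricially stable for every countable abelian torsion group $T$. On the other hand, let $K$ act on $\ZZ/3$ through its orientation character. The group $\ZZ/3\rtimes K$ has the same rational cohomology as $K$, but it is not matricially stable, because a generator of $\ZZ/3$ has centraliser $\ZZ/3\times\ZZ^2$.
\end{ex}

For $\ZZ^2$, the following result is the main theorem of~\cite{LS2}.

\begin{thm}\label{thm:wall}
All seventeen wallpaper groups are orthogonally stable.
\end{thm}

\begin{proof}
Let $L=\ZZ^2$ be the translation lattice, so that $P\subset GL_2(\ZZ)$. Let $A$ be the real group $\cstar$-algebra. We check the hypotheses of Theorem~\ref{thm:stable}(2).

Let $X_0\subset\widehat L=\TT^2$ be the union of the fixed sets of the non-trivial elements of $\langle P,-1\rangle$. It is closed, $P$-invariant, and of dimension at most one. The only irreducible representation over the orbit of a point $\chi\notin X_0$ is $\Ind_L^G\chi$. If it is equivalent to its conjugate, then $\bar\chi=p\chi$ for some $p\in P$, and necessarily $p=-1$. In that case $G$ contains a half-turn $t$, and $t^2=1$. The representation of $\langle L,t\rangle$ induced by $\chi$ is realised in $O(2)$, with $L$ acting by rotations and $t$ by a reflection. So $\Ind_L^G\chi$ is realised over $\RR$. All quaternionic representations therefore lie over $X_0$, and Lemma~\ref{lem:dim} gives $\dim_\HH A\le1$.

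An abelian subgroup of rank two is contained in $L$, and those of lower rank have no non-zero infinitesimal classes. By Lemma~\ref{lem:inf}, $\Inf(A_\CC)\otimes_\ZZ\QQ$ is spanned by the image of the Bott class $\beta\in K_0(C(\TT^2))$. On $C(\TT^2)$ we have $\sigma(f)(\chi)=\overline{f(\bar\chi)}$. The map $\chi\mapsto\bar\chi$ preserves the orientation of $\TT^2$, while conjugating a line bundle changes the sign of its Chern class. Hence $\sigma_\ast\beta=-\beta$, and $x+\sigma_\ast x$ has finite order for all $x\in\Inf(A_\CC)$.
\end{proof}

\appendix

\section{The strata of a real subhomogeneous algebra}

We collect here two structural facts used above. The first is the decomposition into real, complex and quaternionic types; compare~\cite[\S3]{Ros}.

\begin{lem}\label{lem:strata}
A subhomogeneous real $\cstar$-algebra $A$ has a finite composition series whose subquotients are bundle algebras with simple fibres. The bases have dimension at most $\dim A$, and at most $\dim_\HH A$ when the fibre is quaternionic.
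\end{lem}

\begin{proof}
Let $J_n\subset A_\CC$ be the intersection of the kernels of the irreducible representations of dimension less than $n$. These ideals are $\sigma$-invariant, so they are complexifications of ideals of $A$. By~\cite{Fell}, $J_n/J_{n+1}$ is the section algebra of a locally trivial $M_n(\CC)$-bundle over $X=\Prim_n(A_\CC)$. The involution $\sigma$ comes from a conjugate-linear bundle map covering an involution $\tau$ of $X$.

The $\sigma$-invariant sections that vanish on $X^\tau$ form an ideal. It is a bundle algebra with base $(X\setminus X^\tau)/\tau$ and fibre $M_n(\CC)$. The quotient consists of the invariant sections over $X^\tau$, where $\sigma$ is a continuous family of conjugate-linear involutive ${}^\ast$-automorphisms of $M_n(\CC)$. Such involutions form at most two compact orbits of $PU(n)$, with fixed algebras $M_n(\RR)$ and $M_{n/2}(\HH)$, and the orbit maps have local sections. Thus $X^\tau$ splits into two open and closed subsets, over which the fixed algebras form locally trivial bundles with these fibres.

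Each base is locally homeomorphic to a subspace of $X$, and the quaternionic bases are the sets used to define $\dim_\HH A$. The bounds follow.
\end{proof}

\begin{lem}\label{lem:dim}
Let $A$ be a separable unital complex $\cstar$-algebra of the form $\sum_{i=1}^mC(X)u_i$. Here $C(X)$ is a unital subalgebra, and the $u_i$ are unitaries that normalise it and generate a finite group $P$ of homeomorphisms of $X$. Then $A$ is subhomogeneous. For every closed $P$-invariant $X_0\subset X$, the part of $\Prim_n(A)$ lying over $X_0/P$ has dimension at most $\dim X_0$.
\end{lem}

\begin{proof}
The subalgebra $C(X/P)$ is central, and the fibre of $A$ over any orbit has linear dimension at most $m|P|$. So $A$ is subhomogeneous, and the continuous map $\Prim_n(A)\To X/P$ has finite fibres. By Hurewicz's theorem, such a map does not lower the dimension of a compact metrisable set. Moreover $\dim X_0/P=\dim X_0$, since the quotient map is open and finite-to-one. As $\Prim_n(A)$ is $\sigma$-compact, the sum theorem completes the proof.
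\end{proof}

\end{document}
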